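# Flux-Closed Levitated Ferromagnetic Torsional Oscillators for Probing Short-Range Exotic Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

A levitated ferromagnet used as a magnetometer loses sensitivity to exotic interactions whose range $\lambda$ is smaller than the magnet. Its stray field also causes dissipation in nearby conductors. We show theoretically that both limitations can be removed for the spin- and velocity-dependent coupling $f^{4+5}$. An exact torque law shows that a magnet with closed flux responds to this interaction, although external magnetic fields exert no torque on it. For a thin disc between sliding walls, with thickness and gap matched to $\lambda$, the thermal limit at fixed volume is independent of $\lambda$. At short range, no rigid magnet and source with the same resources can do better by more than a factor of 11. With the volume, material and damping of the best reported levitated magnetometer, the projected resolution is $\Delta f^{4+5}=1.1\times10^{-18}$ in $10^4$ s without cooling. At $\lambda=25\,\mu$m this is about 90 times below what that instrument's field response could reach with any source of equal density, speed and clearance. No measurement is reported.

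## Introduction

Levitated ferromagnets combine a high spin density with low mechanical loss [1,2]. Ren et al. [3] built a ferromagnetic torsional oscillator (FMTO) with a sensitivity of $391\,\mathrm{fT\,Hz^{-1/2}}$ and proposed using it to search for the electron–nucleon interaction $V_{4+5}$ [4]. Other room-temperature devices have reached 32 [5], 23 [6] and, most recently, $0.84\,\mathrm{fT\,Hz^{-1/2}}$ [7]. The strongest direct limit known to us at $\lambda=100\,\mu$m is $|f^{4+5}|\le1.1\times10^{-11}$ [8].

Two obstacles identified in Ref. [3] remain. Only spins within a few $\lambda$ of the source contribute to the signal, so the projected resolution there does not improve with sensor size and worsens as $\lambda^{-2}$. In addition, eddy currents dominate the damping, and they grow when an electrostatic screen is brought close to the magnet.

Several earlier ideas bear on these problems. Force sensors for velocity-dependent interactions have used magnetic stripes [9] and levitated magnets [10], and planar oscillators have been proposed [11]. Stray fields can be reduced by compensating spin and orbital moments [11,12], and closed magnetic loops on cantilevers have been proposed for spin–spin searches [13]. Lakes used a magnetized toroid, which responds to a massive vector field, to bound the photon mass [14]. The mechanism below is the analogue of his for a field sourced by moving nucleons.

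In this work we derive the full $V_{4+5}$ torque on a rigid magnet, design a flux-closed FMTO, and prove bounds that hold for all competing magnets and sources. The improvement concerns the reach in $f^{4+5}$. We do not improve the measured sensitivity to ordinary magnetic fields, which the proposed sensor is designed to reject.

## Results

### Torque model of an extended FMTO

The magnet turns about the $z$ axis according to

$$I\ddot\theta+I\gamma\dot\theta+k\theta=\tau+\tau_{\rm th},\qquad S_{\tau_{\rm th}}=4k_BTI\gamma. \tag{1}$$

Its volume is $V$, its mass density is $\rho_m$, and its magnetization $\mathbf M$ is fixed in the body. The spin part $\mathbf M_s$ is a constant fraction of $\mathbf M$. A point of the magnet moves with velocity $\dot\theta\boldsymbol\xi$, where $\boldsymbol\xi=\hat z\times\mathbf r$.

The source has velocity $\mathbf v(\mathbf r',t)$ and nucleon density $n(\mathbf r',t)\rho_n$, with $0\le n\le1$. Write $f=f^{4+5}$ and $Y=e^{-s/\lambda}/s$, where $s=|\mathbf r-\mathbf r'|$. The pseudomagnetic field of Ref. [3], for a spin at rest, is

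$$\mathbf B^{\rm pse}=fC_0\nabla\times\mathbf A,\qquad \mathbf A=\int n\,\mathbf v\,Y\,dV',\qquad C_0=\frac{\hbar\rho_n}{4\pi m_ec\gamma_e}, \tag{2}$$

where $\gamma_e$ is the electron gyromagnetic ratio.

The interaction depends on the relative velocity, so the torque must be obtained from the Euler–Lagrange equation. The result (Supplementary Analysis 1) is $\tau=\tau_1+\tau_2$, with

$$\tau_1=\hat z\cdot\!\int\mathbf M_s\times\mathbf B^{\rm pse}\,dV,\qquad
\tau_2=fC_0\iint n\,\mathbf M_s\cdot\mathsf K\,(\boldsymbol\xi\times\mathbf v)\,dV\,dV', \tag{3}$$

and $\mathsf K=\lambda^{-2}Y\,\mathsf 1-\nabla\nabla Y$. The term $\tau_1$ is the magnetometer signal used in Ref. [3]. The term $\tau_2$ is the moment of a force perpendicular to the source velocity, and its lever arm can greatly exceed $\lambda$. The sum can also be written as

$$\tau=\int\mathbf M_s\cdot\nabla(\boldsymbol\xi\cdot\mathbf B^{\rm pse})\,dV+\frac{fC_0}{\lambda^2}\int\mathbf M_s\cdot(\boldsymbol\xi\times\mathbf A)\,dV. \tag{4}$$

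### Flux closure

We call a magnet flux-closed if $\nabla\cdot\mathbf M=0$ everywhere, with no magnetic charge on its surface or joints. Such a magnet has $\mathbf H=0$ and no external field. Integration by parts removes the first term of Eq. (4), leaving

$$\tau=\frac{fC_0}{\lambda^2}\int\mathbf M_s\cdot(\boldsymbol\xi\times\mathbf A)\,dV. \tag{5}$$

A quasistatic magnetic field $\mathbf B$ produced outside the magnet is curl-free inside it. Its torque is therefore

$$\tau_B=\int\mathbf M\cdot\nabla(\boldsymbol\xi\cdot\mathbf B)\,dV=0. \tag{6}$$

Equation (6) holds for every spatial profile of $\mathbf B$. It covers ambient noise, Johnson noise from screens, and fields from impurities in the source. It also covers the reaction fields of eddy currents, so the associated damping vanishes. The cancellation needs only one material and no compensation temperature.

### Design details

The sensor is a disc of radius $R$ and thickness $w\ll R$ in the vertical $xz$ plane. It is magnetized along concentric circles and turns about its vertical diameter. It hangs by a thin tab from an axially symmetric levitating magnet, as in the suspension of Ref. [3]. The magnetization of the levitating magnet is invariant under the rotation, so it adds no magnetic torque about $z$.

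The source consists of two walls, each a distance $d=\delta\lambda$ from a face of the disc. They slide together along $x$ with velocity amplitude $v$, so the stroke is not limited by the gap. Stationary conducting screens can be placed in the gaps, since they do not contribute to $\mathbf A$.

The pseudomagnetic field vanishes on the midplane, but its curl does not. The two halves of the disc carry opposite $M_z$ and are pushed toward opposite walls. Equation (5) gives the torque amplitude (Supplementary Analysis 2)

$$|\tau|=\frac{4\pi}{3}|f|\,C_0M_sv\,VR\,\Phi\,e^{-\delta},\qquad \Phi=\frac{1-e^{-w/\lambda}}{w/\lambda}. \tag{7}$$

Circular magnetization is not essential. A regular octagon made of eight uniformly magnetized triangular plates is also exactly flux-closed, and its resolution is 3% worse at equal volume.

### Thermal limit on the coupling

With $I=\rho_mVR^2/4$, the resolution after a time $T_{\rm mea}$ is

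$$\boxed{\;\Delta f_{\rm disc}=\frac{3e^{\delta}}{8\pi\Phi\,C_0M_sv}\sqrt{\frac{4k_BT\rho_m\gamma}{V\,T_{\rm mea}}}\;} \tag{8}$$

The range enters only through $d/\lambda$ and $w/\lambda$. We set $d=2\lambda$ and $w=\lambda$ in all numerical values below. At fixed $V$, $v$ and $\gamma$, the resolution is then independent of $\lambda$. At fixed $\lambda$ it improves as $1/R$, because enlarging the disc does not move any spin away from the source.

## Discussion

### Limits for arbitrary sensors and sources

Consider any rigid magnet of volume $V$ and height $h$ along $z$, with any magnetization pattern satisfying $|\mathbf M_s|\le M_s$. Let the source have any shape and motion, with speed at most $v$ and distance at least $\delta\lambda$ from the magnet, where $\delta\ge2$. Supplementary Analysis 3 proves that

$$\frac{|\tau_1|}{\sqrt I}\le\frac{|f|C_0M_sv}{\sqrt{\rho_m}}\;\pi^2(\delta+2)e^{-\delta}\,\lambda\sqrt{2\pi h}, \tag{9}$$

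$$\frac{|\tau_2|}{\sqrt I}\le\frac{|f|C_0M_sv}{\sqrt{\rho_m}}\;4\pi\left(\delta+2+\delta^{-1}\right)e^{-\delta}\sqrt V. \tag{10}$$

Two conclusions follow at $\delta=2$, for equal materials, temperature, damping rate, speed and measurement time.

First, every FMTO that relies on the magnetometer signal $\tau_1$ and is no taller than the disc obeys

$$\Delta f\ \ge\ \frac1{15}\sqrt{\frac R\lambda}\;\Delta f_{\rm disc}. \tag{11}$$

For $R>225\lambda$ the disc therefore outperforms all such magnetometers, including arbitrarily thin needles with optimal sources. The advantage grows without bound as $\lambda/R\to0$.

Second, every magnet of the same volume as the disc, using both torques, obeys

$$\Delta f\ \ge\ \frac{\Delta f_{\rm disc}}{10.7+18.7\,\lambda\sqrt{h/V}}. \tag{12}$$

In the short-range limit $\lambda^2h/V\to0$, the scaling of Eq. (8) is thus optimal, and its constant is within a factor of 11 of the best possible.

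### Probing exotic interactions

We use the source parameters of Ref. [3]: BGO with $\rho_n=4\times10^{30}\,\mathrm{m^{-3}}$, an amplitude of 1.5 mm at 4.99 Hz, and $T_{\rm mea}=10^4$ s. These give $C_0=6.98\times10^5\,\mathrm{T\,s\,m^{-2}}$ and $v=47\,\mathrm{mm\,s^{-1}}$.

For the sensor we use the parameters of the $0.84\,\mathrm{fT\,Hz^{-1/2}}$ instrument [7], a $21\times1\times1\,\mathrm{mm^3}$ rod that turns about its long axis. They are $V=21\,\mathrm{mm^3}$, $M_s=0.79\times1.2\times10^6\,\mathrm{A\,m^{-1}}$, $\gamma=9.3\times10^{-4}\,\mathrm{s^{-1}}$ and an effective temperature of 328 K. Its moment of inertia, $2.66\times10^{-11}\,\mathrm{kg\,m^2}$, corresponds to $\rho_m=7600\,\mathrm{kg\,m^{-3}}$. Equation (8) gives

$$\Delta f_{\rm disc}=1.1\times10^{-18}. \tag{13}$$

For comparison, we allow the rod any source outside a box that clears each of its faces by $d$. With surface area $S=86\,\mathrm{mm^2}$ and side $a=1$ mm, Supplementary Analysis 3 gives

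$$|\tau_1|\le\tau_*,\qquad |\tau_2|\le\frac{a}{\sqrt3\,\lambda}\tau_*,\qquad \tau_*=2\pi|f|C_0M_sv\,(1+\delta^{-1})e^{-\delta}S\lambda^2. \tag{14}$$

**Table 1.** Projected resolution $\Delta f^{4+5}$ in $10^4$ s.

| | $\lambda=100\,\mu$m | $50\,\mu$m | $25\,\mu$m |
|---|---|---|---|
| Disc radius | 8.2 mm | 11.6 mm | 16.4 mm |
| **Flux-closed disc** | $1.1\times10^{-18}$ | $1.1\times10^{-18}$ | $1.1\times10^{-18}$ |
| Rod of Ref. [7], $\tau_1$, any source | $\ge6.2\times10^{-18}$ | $\ge2.4\times10^{-17}$ | $\ge9.9\times10^{-17}$ |
| Same rod, $\tau_1+\tau_2$, any source | $\ge9.1\times10^{-19}$ | $\ge1.9\times10^{-18}$ | $\ge4.1\times10^{-18}$ |
| Scheme of Ref. [3] at 50 mK, $Q=10^7$ | $2.3\times10^{-17}$ | $9.3\times10^{-17}$ | $3.7\times10^{-16}$ |

The last row evaluates Eq. S10 of Ref. [3] with its material constants, $\varepsilon_A=0.2$ and $\Omega=10^{-2}$ sr, and a bias field that we set to 1 mT. That solid angle is small, so the rod rows are the stricter test.

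The disc beats the rod used as a magnetometer for $\lambda<230\,\mu$m. It beats the bound on the rod's full torque for $\lambda<80\,\mu$m. It can also be enlarged: $R=25$ mm gives $3.6\times10^{-19}$ at $\lambda=100\,\mu$m. We claim no advantage at millimetre ranges.

The table favours the rod by assuming that it keeps its measured noise next to the source. A screen of sheet conductance 1 S and radius 0.7 mm would give a long circular rod of this material $\gamma\approx0.2\,\mathrm{s^{-1}}$ (Supplementary Analysis 4). Its thermal noise would rise about 15-fold, while the ideal disc would be unaffected.

The value of $\gamma$ in Eq. (13) is an assumption about a device that has not been built. With the measured $Q=39$ of Ref. [3], and that work's material and magnet volume at 300 K, Eq. (8) still gives $6\times10^{-17}$. This value and Eq. (13) lie five and seven orders of magnitude below the measured limit at $100\,\mu$m [8].

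These comparisons concern direct searches for the phenomenological coupling. If $f^{4+5}$ is identified with a product of scalar couplings, much stronger indirect bounds apply [11].

## Conclusion

A flux-closed ferromagnet rejects external magnetic fields while retaining a $V_{4+5}$ torque. Shaped as a thin disc between sliding walls, it removes the trade-off between sensor volume and source distance, and it reaches the optimal short-range scaling of the thermal limit. The torque law and the bounds are exact within the rigid-magnet model. The numerical reach is a projection, and attaining it will require control of vibration, electrostatic patches and imperfect flux closure.

## Methods

### Model and statistical convention

We treat the interaction of Refs. [3,4] as a Lagrangian term that depends on the relative electron–nucleon velocity. The magnet has one rotational degree of freedom, the source motion is prescribed, and readout noise is taken to be below thermal noise.

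For a known signal $fq(t)$ in white noise of one-sided spectral density $S_\tau$, the best estimate of $f$ has variance $S_\tau/(2\int q^2dt)$. For a sinusoid of amplitude $q_0$ this gives $\Delta f=\sqrt{S_\tau/T_{\rm mea}}/q_0$, the one-standard-deviation convention of Ref. [3].

Our torque bounds hold at each instant. The resulting bounds on $\Delta f$ therefore cover any waveform, provided $v^2$ is read as twice the time average of the squared maximum source speed.

## Supplementary Analysis 1: the torque law

Take a spin moment $\mathbf m$ at $\mathbf r$ and one nucleon at $\mathbf r'(t)$ with velocity $\mathbf v$. With $\kappa=fC_0/\rho_n$ and $\mathbf b=\nabla Y\times\mathbf v$, the interaction Lagrangian is

$$L=\kappa\,\mathbf m\cdot[\nabla Y\times(\mathbf v-\dot\theta\boldsymbol\xi)]=\kappa\,\mathbf m\cdot\mathbf b-\dot\theta P,\qquad P=\kappa\,\mathbf m\cdot(\nabla Y\times\boldsymbol\xi).$$

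The terms $\dot\theta\,\partial_\theta P$ cancel in the Euler–Lagrange equation, leaving

$$\tau=\kappa\,\partial_\theta(\mathbf m\cdot\mathbf b)+\partial_tP. \tag{S1}$$

The last term is the counterpart of the hidden-momentum force on a magnetic dipole [15].

Under rotation, $\partial_\theta\mathbf r=\boldsymbol\xi$ and $\partial_\theta\mathbf m=\hat z\times\mathbf m$. Also $(\mathbf b\cdot\nabla)\boldsymbol\xi=\hat z\times\mathbf b$ and $\nabla\times\boldsymbol\xi=2\hat z$. For any smooth field $\mathbf b$, it follows that

$$\partial_\theta(\mathbf m\cdot\mathbf b)=\mathbf m\cdot[\mathbf b\times\hat z+(\boldsymbol\xi\cdot\nabla)\mathbf b]=\mathbf m\cdot[\nabla(\boldsymbol\xi\cdot\mathbf b)-\boldsymbol\xi\times(\nabla\times\mathbf b)]. \tag{S2}$$

Applied to a curl-free magnetic field, this identity gives Eq. (6).

For the exotic field, $\nabla^2Y=Y/\lambda^2$ and $\partial_tY=-\mathbf v\cdot\nabla Y$ imply

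$$\nabla\times\mathbf b=\nabla(\mathbf v\cdot\nabla Y)-\lambda^{-2}Y\mathbf v,\qquad \partial_tP=\kappa\,\mathbf m\cdot[\boldsymbol\xi\times\nabla(\mathbf v\cdot\nabla Y)].$$

The two terms containing $\nabla(\mathbf v\cdot\nabla Y)$ cancel in Eq. (S1), so

$$\tau=\kappa\,\mathbf m\cdot[\nabla(\boldsymbol\xi\cdot\mathbf b)+\lambda^{-2}Y\,\boldsymbol\xi\times\mathbf v]. \tag{S3}$$

Summing over spins and nucleons gives Eq. (4). The product rule $\nabla(\boldsymbol\xi\cdot\mathbf b)=\mathbf b\times\hat z-(\nabla\nabla Y)(\boldsymbol\xi\times\mathbf v)$ then gives Eq. (3).

Stationary nucleons contribute nothing to Eq. (S3). Nucleons of the oscillator itself add a constant times $\dot\theta$ to $L$, which produces no torque.

## Supplementary Analysis 2: the disc between sliding walls

Let the plate be a regular $N$-gon of inradius $R$ and face area $S_0$. The disc is the limit $N\to\infty$. Inside the plate let $\Psi$ be $M_s$ times the in-plane distance to the rim, and let $\Psi=0$ outside. Then

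$$\mathbf M_s=\nabla\times(\Psi\hat y)$$

has magnitude $M_s$ and runs parallel to the nearest edge. Since it is a curl, it has no magnetic charge, including on the surface and the joints. Integration by parts and the volume of a pyramid give

$$\int xM_{s,z}\,dx\,dz=-\int\Psi\,dx\,dz=-\tfrac13M_sS_0R. \tag{S4}$$

The part of a sphere of radius $s$ lying beyond a plane at distance $D$ from its centre has area $2\pi s(s-D)$. Hence

$$\int_{\text{half-space}}Y\,dV'=2\pi\lambda^2e^{-D/\lambda}. \tag{S5}$$

For the two walls, $\mathbf A=v\phi\,\hat x$ with

$$\phi=4\pi\lambda^2e^{-(d+w/2)/\lambda}\cosh(y/\lambda),\qquad \int_{-w/2}^{w/2}\phi\,dy=4\pi\lambda^2w\,\Phi e^{-\delta}.$$

Since $\boldsymbol\xi\times\mathbf A=-v\phi\,x\,\hat z$, Eqs. (5) and (S4) give Eq. (7).

The moment of inertia is

$$I=\tfrac14\rho_mVR^2\left[1+\tfrac13\tan^2(\pi/N)+\frac{w^2}{3R^2}\right].$$

The exact resolution is Eq. (8) multiplied by the square root of the bracket. This factor is 1.03 for a thin octagon, and differs from 1 by less than $10^{-4}$ for the discs of Table 1.

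Finite walls change little. If all omitted wall material is farther than $\ell$ from the magnet, $\phi$ falls by at most $4\pi\lambda^2(1+\ell/\lambda)e^{-\ell/\lambda}$. The weight $xM_{s,z}$ has one sign throughout the disc, so for $\ell=10\lambda$ the torque falls by at most $11e^{-10}/(\Phi e^{-2})<0.6\%$.

## Supplementary Analysis 3: bounds for competing designs

Put $g=\lambda/s+\lambda^2/s^2$. The radial eigenvalue of $\mathsf K$ is $Y/\lambda^2-Y''=-2gY/\lambda^2$. The two transverse eigenvalues are $Y/\lambda^2-Y'/s=(1+g)Y/\lambda^2$. For $s\ge2\lambda$ we have $g\le3/4$, so

$$\|\mathsf K\|=(1+g)Y/\lambda^2. \tag{S6}$$

**Magnetometer torque.** For a unit vector $\mathbf e$ at angle $\vartheta$ to $\nabla Y$, we have $|\mathbf e\cdot(\nabla Y\times\mathbf v)|\le v|Y'|\sin\vartheta$. Integrating over $s>d$ and using $\int\sin\vartheta\,d\Omega=\pi^2$ gives

$$|\mathbf e\cdot\mathbf B^{\rm pse}|\le|f|C_0v\,\pi^2\lambda(\delta+2)e^{-\delta}.$$

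The torque $|\tau_1|$ is at most $M_sV$ times this bound.

A cross-section of area $\alpha(z)$ has polar moment at least $\alpha^2/2\pi$, the value for a centred circle. By the Cauchy–Schwarz inequality,

$$\frac I{\rho_m}\ge\int\frac{\alpha^2}{2\pi}\,dz\ge\frac{V^2}{2\pi h}.$$

Eliminating $V$ proves Eq. (9).

**Lever-arm torque.** Equation (S6) gives

$$\int_{s>d}\|\mathsf K\|\,dV'=4\pi\int_\delta^\infty(u+1+u^{-1})e^{-u}du\le4\pi(\delta+2+\delta^{-1})e^{-\delta}.$$

Together with $\int|\boldsymbol\xi|\,dV\le\sqrt{VI/\rho_m}$, this proves Eq. (10). Nonmagnetic parts only increase $I$, so both bounds allow them.

**Comparison with the disc.** At $\delta=2$, express $|\tau|/\sqrt I$ in units of $|f|C_0M_sve^{-2}/\sqrt{\rho_m}$. The disc attains $(8\pi/3)(1-e^{-1})\sqrt V=5.296\sqrt V$. The right sides of Eqs. (9) and (10) are $98.96\,\lambda\sqrt h$ and $56.55\sqrt V$.

Dividing their sum by the disc value gives Eq. (12). Dividing the first alone by the disc value, with $h\le2R$ and disc volume $\pi R^2\lambda$, gives at most $14.92\sqrt{\lambda/R}$. This proves Eq. (11).

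**The rod.** For a half-space at distance $D\ge2\lambda$, the inequality $|Y'|\le(\lambda^{-1}+D^{-1})Y$ and Eq. (S5) give

$$\int|\nabla Y|\,dV'\le2\pi\lambda(1+\lambda/D)e^{-D/\lambda}.$$

Equation (S6) and one integration by parts give

$$\int\|\mathsf K\|\,dV'=2\pi e^{-D/\lambda}+2\pi\int_D^\infty Y\,ds\le2\pi(1+\lambda/D)e^{-D/\lambda}.$$

The exterior of the box is covered by six half-spaces, one for each face. A point at depth $u$ below a face has $D=d+u$, and integration over $u$ contributes a factor of at most $\lambda$. On any section parallel to a face, the mean of $|\boldsymbol\xi|$ is at most $(a^2/4+a^2/12)^{1/2}=a/\sqrt3$. Summing over the faces proves Eq. (14).

Table 1 uses the rod's thermal torque noise, $\sqrt{4k_BTI\gamma}=2.12\times10^{-17}\,\mathrm{N\,m\,Hz^{-1/2}}$.

## Supplementary Analysis 4: noise sources

Screens are taken to be thin, with sheet conductance $G$. The self-field of the eddy currents is neglected at these low frequencies.

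**Damping of a dipole sensor.** Consider a long, transversely magnetized cylinder of radius $r_0$ inside a coaxial screen of radius $r_s$. The magnetic vector potential at azimuth $\varphi$ on the screen is $\mu_0Mr_0^2\sin(\varphi-\theta)/(2r_s)$. The power dissipated per unit length is therefore $\pi G\mu_0^2M^2r_0^4\dot\theta^2/(4r_s)$. The inertia per unit length is $\pi\rho_mr_0^4/2$, so

$$\gamma_{\rm eddy}=\frac{G(\mu_0M)^2}{2\rho_mr_s}.$$

With $\mu_0M=1.5$ T this gives the value quoted in the Discussion.

**Imperfect flux closure.** A residual stray field $\mathbf B$ induces the electric field $-\dot\theta\,\boldsymbol\xi\times\mathbf B-\nabla U$ in the screens. Current conservation makes $U$ the minimizer of the dissipated power, so setting $U=0$ gives an upper bound. Define $B_s$ by

$$\int_{\rm screens}|\boldsymbol\xi|^2B^2\,dS=2B_s^2\int_{\rm disc}x^2\,dS.$$

Then $\gamma_{\rm eddy}\le2GB_s^2/(\rho_mw)$. For $G=1$ S and $B_s=3$ mT, this is below $10^{-4}\,\mathrm{s^{-1}}$ for all three discs.

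The same argument bounds the loss inside a disc of conductivity $\sigma$ in a static field $B_0$ by $\sigma B_0^2/\rho_m$. This is also below $10^{-4}\,\mathrm{s^{-1}}$ for $\sigma=7\times10^5\,\mathrm{S\,m^{-1}}$ and $B_0\le1$ mT.

**Residual gas.** For an order-of-magnitude estimate we use the molecular squeeze-film model of Ref. [16]. For two gaps of width $d_s$ at pressure $p$, it gives

$$\gamma_{\rm gas}\approx\frac{16\,pS_0}{\pi^3d_s^2\,\bar c\,\rho_mw}.$$

We take $d_s=\lambda$ and a mean molecular speed $\bar c=476\,\mathrm{m\,s^{-1}}$. Gas damping then equals the assumed $\gamma$ near $3\times10^{-5}$ Pa at $\lambda=100\,\mu$m and near $10^{-7}$ Pa at $25\,\mu$m, so lower pressures are needed. Concentric slits would vent the gaps without breaking flux closure.

**Suspension and readout.** Adding the whole inertia of the oscillator of Ref. [3], $3\times10^{-10}\,\mathrm{kg\,m^2}$, raises Eq. (13) by less than 6%. A bias field gives the disc no stiffness, so $k$ must be supplied separately, for example electrostatically, and its loss counts toward $\gamma$.

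On resonance, the thermal angle noise $\sqrt{4k_BT/(I\gamma\omega^2)}$ exceeds $10^{-6}\,\mathrm{rad\,Hz^{-1/2}}$ for all three discs. This is more than ten times the readout noise adopted in Ref. [7].

**Effects not bounded here.** Vibration, patch potentials, and forces between source impurities and residual magnetic charge must be assessed experimentally. Forces that depend only on the instantaneous wall position are in quadrature with the signal, a separation already used in Ref. [9]. The smallest gap in Table 1 is comparable to the $52\,\mu$m reached by a screened torsion balance [17].
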